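\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Toe}{\mathcal{T}}
\newcommand{\Cpt}{\mathcal{K}}
\newcommand{\qZ}{\mathsf{Z}}
\newcommand{\qM}{\mathsf{M}}
\newcommand{\CPq}{\mathsf{CP}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\wH}{\widetilde{H}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Prim}{Prim}
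\DeclareMathOperator{\Cyl}{Cyl}

\begin{document}
\title[Quantum moment-angle complexes]{Quantum moment-angle complexes and\\ the K-theory of higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multipushout quantum complex projective spaces are glued from quantum polydiscs. We perform the same gluing over an arbitrary simplicial complex, and prove that the resulting quantum moment-angle complex is equivariantly K-equivalent to the classical one. Every quasitoric manifold is thereby quantized as a quantum CW-complex with an intrinsic K-theory ring and Adams operations, and its C*-algebra determines the underlying combinatorial data. Replacing the Toeplitz algebra by graph C*-algebras, we then realize the reduced K-theory and cohomology of any finite CW-complex as the K-theory and the groupoid homology of a higher-rank graph. This settles three questions about higher-rank graphs. Evans's spectral sequence has non-zero differentials of arbitrarily high order, K-theory depends on the factorization rules, and Matui's HK conjecture fails for finite, strongly connected, aperiodic higher-rank graphs.
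\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
The first main result of this paper is Theorem~\ref{thm:compare}. It concerns a compact quantum space glued from quantum polydiscs and tori according to a finite simplicial complex, and shows that this space is equivariantly K-equivalent to the classical moment-angle complex. Its torus quotients include the multipushout quantum complex projective spaces, whose K-theory is studied by D'Andrea, Hajac, Maszczyk and Zieli\'nski in~\cite{DHMZ}. We obtain quantizations of all quasitoric manifolds, and we find their quantum CW-complex structures (Theorem~\ref{thm:CW}), their K-theory rings with Adams operations (Theorem~\ref{thm:ring}), and their isomorphism classes (Theorem~\ref{thm:classify}).

The second main result is Theorem~\ref{thm:realize}. For every finite CW-complex $X$, it provides a higher-rank graph whose C*-algebra has the reduced K-theory of $X$, and whose groupoid homology is the reduced cohomology of $X$, both suitably reindexed. Hence every discrepancy between K-theory and cohomology of finite complexes occurs among higher-rank graphs. Building on this, we prove the following.
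\begin{enumerate}[label={\arabic*)},leftmargin=2em]
\item Evans's spectral sequence, which computes the K-theory of a higher-rank graph C*-algebra, has non-zero differentials of arbitrarily high order (Corollary~\ref{cor:diff}).
\item Two finite higher-rank graphs with the same skeleton can have C*-algebras with different K-groups (Theorem~\ref{thm:fact}).
\item Matui's HK conjecture fails for the groupoid of a finite, strongly connected, aperiodic higher-rank graph (Theorem~\ref{thm:HK}).
\end{enumerate}

\subsection{Motivation and strategy}
The theory of quantum CW-complexes in \cite{DHMZ} aims to compute the K-theory of a quantum space cell by cell, and to understand it as fully as that of a classical space. Its test case is the multipushout quantum projective space $\CPq^n_H$. This is compared with $\C P^n$ in two steps, through the Vaksman--Soibelman space, which is accessible because it is given by a graph C*-algebra. Two general questions arise. Which classical spaces retain their K-theory when discs are replaced by quantum discs? How much of the K-theory of a quantum cell complex is determined by combinatorial data such as adjacency matrices?

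We approach both questions through polyhedral products. There is no *-homomorphism in either direction between the Toeplitz algebra and the algebra of the disc that respects the boundary circle. However, both map to the algebra of a quantum disc with a classical collar attached, and both maps are K-equivalences. Polyhedral products preserve such equivalences, by a version of the gluing principle of~\cite{DHMZ}. This gives the comparison with classical spaces directly.

The argument applies to any extension of nuclear C*-algebras. For a suitable extension of graph C*-algebras, the polyhedral product is a higher-rank graph C*-algebra. Its K-theory is that of a classical space, while its adjacency matrices compute the ordinary cohomology of this space. These algebras have many ideals. To make them simple, we add edges in multiplicities too divisible to be seen with finite coefficients.

\subsection{Background and state of the art}
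The spaces $\CPq^n_H$ were introduced in~\cite{HKZ}. Their K-groups were computed in~\cite{HNPSZ}, where the Heegaard quantum spheres were also presented as higher-rank graph C*-algebras. Generators and a ring structure were found in~\cite{DHMZ}. For $q$-deformed homogeneous spaces, KK-equivalences with classical spaces are due to Neshveyev and Tuset~\cite{NT}. Recent work treats quantum real projective spaces~\cite{Gothe}, amplified graph C*-algebras~\cite{RZ}, and groupoid models~\cite{CD,SY}.

Moment-angle complexes and quasitoric manifolds go back to Davis and Januszkiewicz~\cite{DJ}; see~\cite{BP}. Our homology computations are instances of Hochster's formula, and the decomposition in Proposition~\ref{prop:finite} is modelled on the stable splittings of~\cite{BBCG}. On the operator-algebraic side, the closest precedent is Alldridge's work~\cite{All}, which identifies the index maps of the Wiener--Hopf algebra of a polyhedral cone with a cellular chain complex.

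Higher-rank graphs were introduced by Kumjian and Pask~\cite{KP}. Evans~\cite{Ev} constructed a spectral sequence converging to their K-theory, with second page computed from the adjacency matrices, and showed that these matrices determine the K-groups in rank two. The HK conjecture of Matui~\cite{Ma} states that
\begin{equation}\label{eq:HK}
K_i(C^*_r(\mathcal G))\cong\bigoplus_{n\geq0}H_{2n+i}(\mathcal G),\qquad i=0,1,
\end{equation}
for minimal, essentially principal \'etale groupoids $\mathcal G$ whose unit space is a Cantor set. Matui proved it for products of shifts of finite type. Farsi, Kumjian, Pask and Sims~\cite{FKPS} identified Evans's second page with groupoid homology, and proved \eqref{eq:HK} for graphs of rank at most two and for certain one-vertex graphs. The general conjecture was refuted by Scarparo~\cite{Sc} and Deeley~\cite{De} using odometers. The idea of testing it against a difference between the K-theory and the cohomology of a classical space appears in Deeley's work on flat manifolds. As far as we know, statements 1)--3) above were open. Our examples have rank $7$ in 2) and larger rank in 3), and we do not determine the least possible ranks.

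\subsection{Notation and conventions}
All C*-algebras are separable and nuclear. We write $\Toe$ for the Toeplitz algebra, $\Cpt$ for the compact operators, and $\mathcal O_n$ for the Cuntz algebra. As in~\cite{DHMZ}, a compact quantum space $\mathsf X$ is the formal dual of a unital C*-algebra $C(\mathsf X)$, and $K^*(\mathsf X):=K_*(C(\mathsf X))$. A \emph{K-equivalence} is a *-homomorphism that is bijective on K-theory. The K-theory of locally compact spaces has compact supports.

We put $[m]:=\{1,\dots,m\}$. A \emph{simplicial complex} $\Sigma$ on $[m]$ is a non-empty family of subsets of $[m]$, called faces, that is closed under taking subsets. It need not contain all singletons. By $\wH^*(\Sigma)$ and $\wK^*(\Sigma)$ we mean the reduced integral cohomology and K-theory of its geometric realization. For $\Sigma=\{\emptyset\}$, both equal $\Z$, placed in degree~$-1$. The order of a graded abelian group $A_*$, summed over all degrees, is denoted by~$|A_*|$.

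\section{Polyhedral products of C*-algebras}\label{sec:poly}
\noindent
In this section, we define polyhedral products of extensions and show that they are invariant under KK-equivalences.

\begin{df}
Let $\pi=(\pi_1,\dots,\pi_m)$ be surjective *-homomorphisms $\pi_i\colon B_i\to Q_i$ with kernels~$I_i$. For $\tau\subseteq[m]$, let $I^\tau$ be the ideal of $B_1\otimes\dots\otimes B_m$ obtained by replacing $B_i$ with $I_i$ for all $i\in\tau$. The \emph{polyhedral product} over a simplicial complex $\Sigma$ on $[m]$ is
\[
P_\Sigma(\pi):=(B_1\otimes\dots\otimes B_m)/J_\Sigma,\qquad J_\Sigma:=\sum_{\tau\notin\Sigma}I^\tau .
\]
If all the $\pi_i$ are equal, we denote the tuple and its entries by the same letter.
\end{df}

When $\Sigma$ consists of all subsets of $\sigma$, the polyhedral product is
\[
B_\sigma:=\bigotimes_{i\in\sigma}B_i\otimes\bigotimes_{j\notin\sigma}Q_j .
\]
When $\pi$ restricts functions from a locally compact space $X$ to a closed subspace $X_0$, we have $P_\Sigma(\pi)=C_0((X,X_0)^\Sigma)$, where
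\[
(X,X_0)^\Sigma:=\big\{x\in X^m\;\big|\;\{i\mid x_i\notin X_0\}\in\Sigma\big\}.
\]

\begin{lemma}\label{lem:glue}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item The algebra $P_{\Sigma\cup\Sigma'}(\pi)$ is the pullback of $P_\Sigma(\pi)$ and $P_{\Sigma'}(\pi)$ over $P_{\Sigma\cap\Sigma'}(\pi)$. The quotient maps $P_\Sigma(\pi)\to B_\sigma$, $\sigma\in\Sigma$, are jointly injective.
\item If $\sigma\neq\emptyset$ is a maximal face of $\Sigma$, then there is a natural exact sequence
\[
0\longrightarrow\bigotimes_{i\in\sigma}I_i\otimes\bigotimes_{j\notin\sigma}Q_j\longrightarrow P_\Sigma(\pi)\longrightarrow P_{\Sigma\setminus\{\sigma\}}(\pi)\longrightarrow0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection of two closed ideals is their closed product, and $I^\tau I^\rho=I^{\tau\cup\rho}$. The sets $\tau\cup\rho$ with $\tau\notin\Sigma$ and $\rho\notin\Sigma'$ are exactly the non-faces of $\Sigma\cup\Sigma'$. Hence $J_{\Sigma\cup\Sigma'}=J_\Sigma\cap J_{\Sigma'}$. Clearly $J_{\Sigma\cap\Sigma'}=J_\Sigma+J_{\Sigma'}$, and (i) follows.

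The kernel in (ii) is $I^\sigma/(I^\sigma\cap J_\Sigma)$. Every non-face contains some $j\notin\sigma$, and $\sigma\cup\{j\}$ is a non-face for every such~$j$. Therefore $I^\sigma\cap J_\Sigma=\sum_{j\notin\sigma}I^{\sigma\cup\{j\}}$, which gives~(ii).
\end{proof}

Now let a compact metrizable group $G$ act on all the algebras, and let all maps be equivariant. We call a *-homomorphism an \emph{equivalence} if it is invertible in $KK^G$. Tensor products of equivalences are equivalences. Moreover, if two of the three maps in a morphism of extensions are equivalences, then so is the third. Indeed, by the Choi--Effros theorem and averaging, our extensions have equivariant completely positive contractive sections. So they induce long exact sequences in $KK^G_*(D,-)$ for every $D$, and the Five Lemma applies. For trivial $G$ and algebras in the bootstrap class, equivalences are the same as K-equivalences \cite[Section~23.10]{Bl}.

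\begin{prop}\label{prop:inv}
Let $\pi_i'\colon B_i'\to Q_i'$ and $\pi_i\colon B_i\to Q_i$ be surjections. If $\varphi_i\colon B_i'\to B_i$ and $\psi_i\colon Q_i'\to Q_i$ are equivalences with $\pi_i\varphi_i=\psi_i\pi_i'$, then the induced map $P_\Sigma(\pi')\to P_\Sigma(\pi)$ is an equivalence.
\end{prop}

\begin{proof}
The maps $I_i'\to I_i$ between the kernels are equivalences. We use induction on the number of faces. For $\Sigma=\{\emptyset\}$, the map is $\psi_1\otimes\dots\otimes\psi_m$. Otherwise, remove a maximal face and apply Lemma~\ref{lem:glue}(ii). The map between the ideals is a tensor product of equivalences, and the map between the quotients is an equivalence by induction.
\end{proof}

To allow maps that are not surjective, we attach a collar. For any $\pi\colon B\to Q$, put
\[
\Cyl(\pi):=\{(b,f)\in B\oplus C([0,1],Q)\mid f(0)=\pi(b)\},\qquad \pi^c(b,f):=f(1).
\]
Then $\pi^c\colon\Cyl(\pi)\to Q$ is surjective. The embedding $B\to\Cyl(\pi)$ by constant paths is an equivariant homotopy equivalence, and its composite with $\pi^c$ is~$\pi$.

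\begin{thm}\label{thm:collar}
Keep the hypotheses of Proposition~\ref{prop:inv}, except that the $\pi_i'$ need not be surjective. Then there are equivalences, natural in $\Sigma$,
\[
P_\Sigma(\pi)\longrightarrow P_\Sigma(\pi^c)\longleftarrow P_\Sigma\big((\pi')^c\big).
\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:inv} to the embeddings $B_i\to\Cyl(\pi_i)$, and to the equivalences $\Cyl(\pi'_i)\to\Cyl(\pi_i)$ given by $(b,f)\mapsto(\varphi_i(b),\psi_i\circ f)$.
\end{proof}

\section{Quantum moment-angle complexes and toric manifolds}
\noindent
We now specialize to the Toeplitz extension. After comparing the resulting quantum spaces with classical ones, we pass to torus quotients and study their cells, K-theory rings and isomorphism classes.

\subsection{The K-equivalence with classical moment-angle complexes}
The moment-angle complex of $\Sigma$ is $Z_\Sigma:=(D,S^1)^\Sigma$, where $D$ is the closed disc. The torus $\T^m$ acts on it coordinatewise.

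\begin{df}
The \emph{quantum moment-angle complex} $\qZ_\Sigma$ is given by $C(\qZ_\Sigma):=P_\Sigma(\pi)$, where $\pi\colon\Toe\to C(S^1)$ is the symbol map.
\end{df}

Thus $C(\qZ_\Sigma)$ is the universal C*-algebra generated by isometries $s_1,\dots,s_m$ such that $s_i$ commutes with $s_j$ and $s_j^*$ for $i\neq j$, and
\[
\prod_{i\in\tau}(1-s_is_i^*)=0\qquad\text{for all }\tau\notin\Sigma .
\]
The torus $\T^m$ acts by rotating the generators. For the boundary of a simplex, we recover the Heegaard quantum sphere of~\cite{HNPSZ}.

Let a compact abelian group $G$ act on a unital C*-algebra $A$, with spectral subspaces $A_\chi$, $\chi\in\widehat G$. The action is \emph{free} if for every $\chi$ there are $x_1,\dots,x_r\in A_\chi$ with $\sum_jx_jx_j^*=1$. In that case, $A_\chi$ is the finitely generated projective right $A^G$-module given by the projection $(x_i^*x_j)_{ij}$. We denote its class by $[L_\chi]\in K_0(A^G)$. If a unital *-homomorphism $\varphi\colon A\to A'$ maps $A^G$ into $(A')^G$ and $A_\chi$ into $A'_{\chi'}$, then it maps such a family to such a family. Hence
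\begin{equation}\label{eq:push}
\varphi_*[L_\chi]=[L_{\chi'}].
\end{equation}

\begin{thm}\label{thm:compare}
There are a compact quantum $\T^m$-space $\qZ^c_\Sigma$ and unital equivariant *-homomorphisms, natural in $\Sigma$,
\begin{equation}\label{eq:zigzag}
C(\qZ_\Sigma)\longrightarrow C(\qZ^c_\Sigma)\longleftarrow C(Z_\Sigma),
\end{equation}
which are invertible in $KK^{\T^m}$. If a closed subgroup $G\subseteq\T^m$ acts freely on $Z_\Sigma$, then it acts freely on all three algebras, and \eqref{eq:zigzag} restricts to KK-equivalences of fixed-point algebras. The resulting isomorphism
\[
K^*(\qZ_\Sigma/G)\cong K^*(Z_\Sigma/G)
\]
preserves the classes $[L_\chi]$.
\end{thm}

\begin{proof}
The unit map $\C\to\Toe$ is invertible in $KK^{\T}$ by \cite[Theorem~4.4 and Remark~4.10]{Pi}. Apply Theorem~\ref{thm:collar} with $\pi'\colon\C\to C(S^1)$ the unit map, letting $\T^m$ act on the $i$-th factor through its $i$-th coordinate. As $(\pi')^c$ is the restriction map $C(D)\to C(S^1)$, we obtain~\eqref{eq:zigzag}.

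Suppose that $G$ acts freely on $Z_\Sigma$. Then $G$ projects injectively to $\T^{[m]\setminus\sigma}$ for every $\sigma\in\Sigma$. So every character $\chi$ of $G$ is a monomial in the coordinates outside $\sigma$, and $B_\sigma$ contains a unitary of degree~$\chi$. Put $A:=C(\qZ_\Sigma)$, and let $J\subseteq A^G$ be the closed linear span of $A_\chi A_\chi^*$. This ideal maps onto each $B_\sigma^G$. By Lemma~\ref{lem:glue}(i), every maximal ideal of $A^G$ contains the kernel of one of the maps $A^G\to B_\sigma^G$. Therefore $J=A^G$. It follows that some finite sum $\sum_ja_ja_j^*$ with $a_j\in A_\chi$ is invertible, and normalizing proves freeness. The same argument applies to $C(Z_\Sigma)$, and freeness passes to $C(\qZ^c_\Sigma)$ along~\eqref{eq:zigzag}.

For a free action, the fixed-point algebra is a full corner of the crossed product \cite[Section~7.1]{Ph}, naturally for unital equivariant maps. Restriction to $G$ and descent now give the KK-equivalences. The last claim follows from~\eqref{eq:push}.
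\end{proof}

\subsection{Quantum CW-complex structures}
A \emph{characteristic pair} $(\Sigma,\lambda)$ consists of a simplicial complex on $[m]$ containing all singletons, and of generators $\lambda_1,\dots,\lambda_m$ of $\Z^n$ such that $(\lambda_i)_{i\in\sigma}$ is part of a basis for every $\sigma\in\Sigma$. The kernel $G$ of the induced map $\T^m\to\T^n$ acts freely on~$Z_\Sigma$. We put
\[
M(\Sigma,\lambda):=Z_\Sigma/G,\qquad \qM(\Sigma,\lambda):=\qZ_\Sigma/G .
\]
When $\Sigma$ is the boundary complex of a simplicial $n$-polytope, $M(\Sigma,\lambda)$ is a quasitoric manifold. All quasitoric manifolds, and in particular all smooth projective toric varieties, arise in this way~\cite{BP}. The fan of $\C P^n$ gives $\qM(\Sigma,\lambda)=\CPq^n_H$.

For $\sigma\in\Sigma$, let $T_\sigma\subseteq\T^n$ be the image of $\T^\sigma$.

\begin{lemma}\label{lem:chart}
There is an isomorphism $B_\sigma^G\cong\Toe^{\otimes\sigma}\otimes C(\T^n/T_\sigma)$ that preserves the projections $1-s_is_i^*$, $i\in\sigma$. Under the quotient map to $B_\emptyset^G=C(\T^n)$, the $i$-th generating isometry becomes a character $\mu_i$ of $\T^n$ with $\mu_i(\lambda_j)=\delta_{ij}$ for $j\in\sigma$.
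\end{lemma}

\begin{proof}
View the character lattice $\mathfrak M$ of $\T^n$ as a sublattice of $\Z^m$ via $\mu\mapsto(\mu(\lambda_j))_j$. The algebra $B_\sigma^G$ is the closed span of the elements of $B_\sigma=\Toe^{\otimes\sigma}\otimes C(\T^{[m]\setminus\sigma})$ whose $\T^m$-degree lies in~$\mathfrak M$. Choose $\mu_i$ as in the statement. Then $\mathfrak M=\bigoplus_{i\in\sigma}\Z\mu_i\oplus\mathfrak M_\sigma$, where $\mathfrak M_\sigma$ is the character lattice of $\T^n/T_\sigma$. Multiplying each $s_i$, $i\in\sigma$, by the central unitary $\prod_{j\notin\sigma}s_j^{\mu_i(\lambda_j)}$ defines an automorphism of~$B_\sigma$. It maps $\Toe^{\otimes\sigma}\otimes C^*(\mathfrak M_\sigma)$ onto~$B_\sigma^G$.
\end{proof}

We recall some terminology from \cite[Section~2.2]{DHMZ}. An even cell is a surjection $C(\mathsf B)\to C(\mathsf S)$ that is bijective on $K_0$, between unital algebras in the K\"unneth class having the K-groups of a ball and of an odd sphere. The cell is attached to $\mathsf X$ by forming a pushout $\mathsf X\sqcup_{\mathsf S}\mathsf B$. A quantum space $\mathsf W$ under $\mathsf B$ is obtained by \emph{weakly} attaching the cell if it has a map to this pushout, under $\mathsf B$, that is dual to a K-equivalence. Finite weak quantum CW-complexes are built by repeated weak attachments.

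Recall also that a \emph{shelling} of a pure complex is an ordering $\sigma_1,\dots,\sigma_N$ of its maximal faces with the following property. For $j\geq2$, the faces of $\sigma_j$ not lying in earlier maximal faces are those containing a fixed non-empty set $\rho_j\subseteq\sigma_j$. Boundary complexes of simplicial polytopes are shellable.

\begin{thm}\label{thm:CW}
If $\Sigma$ is shellable and has $N$ maximal faces, each of cardinality $n$, then $\qM(\Sigma,\lambda)$ is a finite weak quantum CW-complex obtained from a point by attaching $N-1$ even cells, each a quantum polydisc. We assume here that $N\geq2$.
\end{thm}

\begin{proof}
Let $\Sigma_j$ be generated by $\sigma_1,\dots,\sigma_j$, and put $\mathsf X_j:=\qZ_{\Sigma_j}/G$. By Lemma~\ref{lem:chart}, $C(\mathsf X_1)\cong\Toe^{\otimes n}$. Passing to $G$-invariants preserves pullbacks and surjections. So, by Lemmas \ref{lem:glue}(i) and~\ref{lem:chart}, the algebra $C(\mathsf X_j)$ is the pullback of $C(\mathsf X_{j-1})$ and $\Toe^{\otimes\sigma_j}$ over
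\[
C(\mathsf S_j):=\Toe^{\otimes\sigma_j}\Big/\Big\langle\prod_{i\in\rho_j}(1-s_is_i^*)\Big\rangle .
\]
Here $\mathsf S_j$ is a quantum moment-angle complex. By Theorem~\ref{thm:compare}, unital KK-equivalences connect it with $S^{2|\rho_j|-1}\times D^{n-|\rho_j|}$. Hence $\Toe^{\otimes\sigma_j}\to C(\mathsf S_j)$ is an even cell.

Finally, $\C\to C(\mathsf X_1)$ is a K-equivalence. By the Mayer--Vietoris sequence, so is the map dual to collapsing $\mathsf X_1\subset\mathsf X_2$ to a point. Thus $\mathsf X_2$ is obtained by weakly attaching a cell to a point, and the remaining attachments are strict.
\end{proof}

\subsection{The ring structure and Adams operations}
Theorem~\ref{thm:compare} transports the ring structure and the Adams operations of $M(\Sigma,\lambda)$ to its quantization. For quasitoric manifolds, both have a description inside the noncommutative algebra. Let $\chi_i\in\widehat G$ be the $i$-th coordinate character.

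\begin{thm}\label{thm:ring}
Let $\Sigma$ be the boundary complex of a simplicial $n$-polytope, and put $\qM:=\qM(\Sigma,\lambda)$. Then $K^1(\qM)=0$, and $\chi\mapsto[L_\chi]$ induces a ring isomorphism
\[
\Z[\widehat G]\Big/\Big\langle\prod_{i\in\tau}(1-\chi_i)\;\Big|\;\tau\notin\Sigma\Big\rangle\;\cong\;K^0(\qM).
\]
Multiplication by $[L_\chi]$ is given by tensoring with the bimodule $C(\qZ_\Sigma)_\chi$. For $k\geq1$, the Adams operation $\psi^k$ is induced by the endomorphism $s_i\mapsto s_i^k$.
\end{thm}

\begin{proof}
The presentation holds for $M(\Sigma,\lambda)$ by the theorem of Sankaran and Uma~\cite{SU}, so it holds for $\qM$ by Theorem~\ref{thm:compare}. In particular, the classes $[L_\chi]$ generate $K^0(\qM)$, and it suffices to check the other claims on them.

For a free action, multiplication is an isomorphism $A_{\chi'}\otimes_{A^G}A_\chi\to A_{\chi'\chi}$, which proves the claim about products. Next, $s\mapsto s^k$ is an endomorphism of the Toeplitz extension, so $s_i\mapsto s_i^k$ defines a unital endomorphism of $C(\qZ_\Sigma)$. It maps the spectral subspace of $\chi$ into that of~$\chi^k$. By \eqref{eq:push}, it sends $[L_\chi]$ to $[L_{\chi^k}]=\psi^k[L_\chi]$.
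\end{proof}

For $\CPq^n_H$, this recovers the ring $\Z[x]/(x^{n+1})$ and the basis of line bundles found in~\cite{DHMZ}.

\subsection{Classification}
An isomorphism of characteristic pairs is an isomorphism $i\mapsto i'$ of simplicial complexes together with an isomorphism of lattices taking $\lambda_i$ to~$\lambda'_{i'}$.

\begin{thm}\label{thm:classify}
The C*-algebras $C(\qM(\Sigma,\lambda))$ and $C(\qM(\Sigma',\lambda'))$ are isomorphic if and only if they are stably isomorphic, and this happens if and only if $(\Sigma,\lambda)\cong(\Sigma',\lambda')$.
\end{thm}

\begin{proof}
Isomorphic pairs clearly give isomorphic algebras. We must recover $(\Sigma,\lambda)$ from the stable isomorphism class of $A:=C(\qM(\Sigma,\lambda))$.

By Lemma~\ref{lem:glue}(i), every irreducible representation of $A$ factors through some $B_\sigma^G$. By Lemma~\ref{lem:chart}, the primitive ideals are therefore the kernels $\mathfrak p(\sigma,t)$ of the surjections
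\[
A\longrightarrow\Toe^{\otimes\sigma}\otimes C(\T^n/T_\sigma)\xrightarrow{\;\mathrm{ev}_t\;}\Toe^{\otimes\sigma},\qquad \sigma\in\Sigma,\quad t\in\T^n/T_\sigma .
\]
The longest increasing chain of primitive ideals starting at $\mathfrak p(\sigma,t)$ has length~$|\sigma|$. So the sets $Y_j:=\{\mathfrak p(\sigma,t)\mid|\sigma|=j\}$ are determined by the topology of $\Prim A$. By Lemma~\ref{lem:glue}, $Y_j$ is the primitive ideal space of the subquotient $\bigoplus_{|\sigma|=j}\Cpt^{\otimes\sigma}\otimes C(\T^n/T_\sigma)$. Its connected components thus correspond to the faces of cardinality~$j$. Moreover, $\tau\subseteq\sigma$ if and only if the component of $\tau$ lies in the closure of the component of~$\sigma$. This recovers $\Sigma$, and also the lattice $\Z^n=H_1(Y_0;\Z)$.

For a vertex $i$, the quotient $A/\mathfrak p(\{i\},t)$ is $\Toe$. The characters of this quotient form a coset of the circle $T_{\{i\}}$ in $Y_0=\T^n$. Orient this coset so that the symbol of the generating isometry has winding number one. This orientation is determined by the index map from $K_1(C(S^1))$ to the ordered group $K_0(\Cpt)$, so stable isomorphisms preserve it. The symbol in question is $\mu_i$, and $\mu_i(\lambda_i)=1$. Hence the oriented circle represents $\lambda_i\in H_1(Y_0;\Z)$.
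\end{proof}

\begin{example}
The quantizations of the Hirzebruch surfaces $F_a$, $a\geq0$, are pairwise not stably isomorphic, although the surfaces have only two homeomorphism types. For $\Sigma$ consisting of two points, $\lambda=(1,1)$ and $\lambda=(1,-1)$ give the equatorial Podle\'s sphere and the mirror quantum sphere, which were distinguished in~\cite{HMS}.
\end{example}

\section{The K-theory of higher-rank graphs}
\noindent
In this section, we apply Theorem~\ref{thm:collar} to two extensions of graph C*-algebras. The first realizes an arbitrary finite complex. The second gives finite graphs, from which we construct the counterexamples.

A \emph{$k$-graph} is a countable category $\Lambda$ with a degree functor to $\N^k$ that has the unique factorization property~\cite{KP}. Its \emph{skeleton} is the coloured graph of paths of degrees $e_1,\dots,e_k$. All our $k$-graphs are row-finite and have a loop of every colour at every vertex. In $C^*(\Lambda)$, we have $s_\lambda^*s_\lambda=p_{s(\lambda)}$, and $p_v$ is the sum of the $s_\lambda s_\lambda^*$ over all $\lambda$ of a fixed degree with range $r(\lambda)=v$. On the free abelian group on the vertices, let $M_iv$ be the sum of $s(e)$ over all edges $e$ of colour $i$ with $r(e)=v$. Let $D_*(\Lambda)$ be the Koszul complex of the commuting operators $1-M_1,\dots,1-M_k$, and let $H_*(\Lambda)$ be its homology. We use the following facts.

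\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F1} The algebra $C^*(\Lambda)$ is the C*-algebra of an ample groupoid $\mathcal G_\Lambda$, it lies in the bootstrap class, and $C^*(\Lambda\times\Lambda')\cong C^*(\Lambda)\otimes C^*(\Lambda')$ \cite{KP}. Also, $H_*(\mathcal G_\Lambda)\cong H_*(\Lambda)$ \cite[Section~7]{FKPS}.
\item\label{F2} There is a spectral sequence converging to $K_*(C^*(\Lambda))$, with $E^2_{j,q}=H_j(\Lambda)$ for even $q$ and $E^2_{j,q}=0$ for odd $q$ \cite{Ev}. In particular, $|K_*(C^*(\Lambda))|\leq|H_*(\Lambda)|$ if the homology is finite.
\item\label{F3} Let $W$ be a hereditary set of vertices, meaning that $r(\lambda)\in W$ implies $s(\lambda)\in W$. It is saturated because of the loops. The ideal generated by the $p_v$, $v\in W$, has the C*-algebra of the full subgraph on $W$ as a full corner. The quotient is the C*-algebra of the full subgraph on the complement \cite[Theorem~5.2]{RSY}.
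\item\label{F4} Let $\Lambda$ be finite, and let $\Gamma$ be the $(k-1)$-graph obtained by omitting one colour. Then $C^*(\Lambda)$ is the Cuntz--Pimsner algebra of the $C^*(\Gamma)$-correspondence $\mathcal X$ spanned by the edges of that colour \cite[Theorem~6.8]{KPS}. By \cite[Theorem~4.9]{Pi}, there is an exact sequence
\[
0\longrightarrow\coker(1-[\mathcal X])\longrightarrow K_*(C^*(\Lambda))\longrightarrow\ker(1-[\mathcal X])\longrightarrow0,
\]
where $[\mathcal X]$ acts on $K_*(C^*(\Gamma))$.
\end{enumerate}

\subsection{Realizing finite CW-complexes}
Let $E$ be the graph with vertex set $\Z$ that has, for every $n$, one loop at $n$ and one edge with range $n$ and source $n+1$. Let $E_0$ be its full subgraph on $\{0,1\}$. In both graphs, the positive vertices form a hereditary set. By \ref{F3}, we get surjections
\[
\pi_\infty\colon B_\infty:=C^*(E)\longrightarrow Q_\infty,\qquad \pi_0\colon B_0:=C^*(E_0)\longrightarrow Q_0=C(S^1).
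\]
The loop at $n$ is a unitary $u_n$ in the corner cut out by~$p_n$. Identifying $\R$ with $S^1\setminus\{1\}$, we may form $f(u_n)$ for $f\in C_0(\R)$ in this corner.

\begin{lemma}\label{lem:Kgraph}
We have $K_*(B_\infty)=0$. The following maps are K-equivalences:
\begin{alignat*}{2}
C_0(\R)&\longrightarrow Q_\infty,&\qquad f&\longmapsto f(u_0),\\
\C\oplus C_0(\R)&\longrightarrow M_2(B_0),&\qquad (z,f)&\longmapsto\operatorname{diag}(z,f(u_1)),\\
\C\oplus C_0(\R)&\longrightarrow M_2(Q_0),&\qquad (z,f)&\longmapsto\operatorname{diag}(z,f(u_0)).
\end{alignat*}
\end{lemma}

\begin{proof}
The groups $K_0$ and $K_1$ are the cokernel and the kernel of $1-M$. Up to sign, this operator sends each vertex to the next one, or to zero if there is none. Hence $K_*(B_\infty)=0$, while $K_0(Q_\infty)=0$ and $K_1(Q_\infty)\cong\Z$. Likewise, $K_0(B_0)=\Z[1]$, $[p_1]=0$ and $K_1(B_0)\cong\Z$.

The ideal $I\subset Q_\infty$ generated by $p_0$ has $C^*(u_0)\cong C(S^1)$ as a full corner, and $Q_\infty/I\cong Q_\infty$. The index map $K_1(Q_\infty/I)\to K_0(I)$ is onto, and so it is bijective. Therefore $K_1(I)\to K_1(Q_\infty)$ is bijective. The same argument works for the ideal of $B_0$ generated by $p_1$, since $[p_1]=0$ and $K_0(B_0)\to K_0(Q_0)$ is onto. The claim for $Q_0$ is clear.
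\end{proof}

For a simplicial complex $\Sigma$ on $[m]$, let $\Lambda^\infty_\Sigma\subseteq E^m$ and $\Lambda_\Sigma\subseteq E_0^m$ be the full subgraphs on the vertices $v$ with $\{i\mid v_i>0\}\in\Sigma$. Thus $\Lambda_\Sigma$ is a finite $m$-graph whose vertices are the faces of~$\Sigma$. The omitted vertices form hereditary sets and generate the ideals~$J_\Sigma$. So \ref{F1} and \ref{F3} give
\[
C^*(\Lambda^\infty_\Sigma)\cong P_\Sigma(\pi_\infty),\qquad C^*(\Lambda_\Sigma)\cong P_\Sigma(\pi_0).
\]
We also need the space $U_\Sigma:=((0,1],\{1\})^\Sigma$. It is the open cone on $\Sigma$, and its one-point compactification is the suspension of~$\Sigma$. Hence
\begin{equation}\label{eq:cone}
K^j(\R^l\times U_\Sigma)\cong\wK^{\,l-1-j}(\Sigma),\qquad j\in\Z/2 .
\end{equation}

\begin{thm}\label{thm:realize}
For every simplicial complex $\Sigma$ on $[m]$,
\[
K_j(C^*(\Lambda_\Sigma^\infty))\cong\wK^{\,m-1-j}(\Sigma),\qquad H_j(\Lambda^\infty_\Sigma)\cong\wH^{\,m-1-j}(\Sigma).
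\]
Consequently, the reduced K-theory and cohomology of any finite CW-complex are realized, with this reindexing, by a row-finite higher-rank graph without sources.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:Kgraph}, Theorem~\ref{thm:collar} applies to $\pi_\infty$ and $\pi'\colon0\to C_0(\R)$. The map $(\pi')^c$ restricts functions from $(0,1]\times\R$ to $\{1\}\times\R$. So $P_\Sigma((\pi')^c)=C_0(\R^m\times U_\Sigma)$, and the first formula follows from~\eqref{eq:cone}.

The group $D_j(\Lambda_\Sigma^\infty)$ has a basis of pairs $(v,S)$, where $v$ is a vertex and $S\subseteq[m]$ has $j$ elements. The differential is
\[
(v,S)\longmapsto\sum_{i\in S}\pm(v+e_i,\,S\setminus\{i\}),
\]
where terms whose first entry is not a vertex are omitted. It preserves the multidegree $a:=v+\sum_{i\in S}e_i\in\Z^m$. Fix~$a$. If $a_i\neq1$ for some $i$, then whether $v_i$ is positive does not depend on whether $i\in S$. The summand of multidegree $a$ is then the mapping cone of an isomorphism, so it is acyclic. If $a=(1,\dots,1)$, the basis is indexed by the faces $[m]\setminus S\in\Sigma$, and the differential adds a vertex. This summand is the augmented simplicial cochain complex of $\Sigma$, with $D_j$ in cochain degree $m-1-j$.

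Finally, every finite CW-complex is homotopy equivalent to a finite simplicial complex.
\end{proof}

\begin{cor}\label{cor:diff}
For every odd prime $p$, there is a higher-rank graph $\Lambda$ with $K_*(C^*(\Lambda))=0$ for which the differential $d^{2p-1}$ of Evans's spectral sequence is non-zero.
\end{cor}

\begin{proof}
By \cite[Theorem~1.7]{Ad}, for a suitable Moore space $Y=S^{d-1}\cup_pe^d$, there is a map from the $2(p-1)$-fold suspension of $Y$ to $Y$ that is bijective on reduced K-theory. Its mapping cone has zero reduced K-theory. Its reduced cohomology is $\Z/p$ in degrees $d$ and $d+2p-1$, and zero elsewhere. Apply Theorem~\ref{thm:realize} to this cone. The two non-zero columns of $E^2$ must cancel, and only $d^{2p-1}$ connects them.
\end{proof}

We turn to the finite graphs. For $\sigma\in\Sigma$ and $J\subseteq[m]\setminus\sigma$, put
\[
\Sigma(\sigma,J):=\{\tau\subseteq J\mid\sigma\cup\tau\in\Sigma\}.
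\]

\begin{prop}\label{prop:finite}
With sums taken over all such pairs $(\sigma,J)$,
\begin{align*}
K_j(C^*(\Lambda_\Sigma))&\cong\bigoplus\wK^{\,|\sigma|+|J|-1-j}(\Sigma(\sigma,J)),\\
H_j(\Lambda_\Sigma)&\cong\bigoplus\wH^{\,|\sigma|+|J|-1-j}(\Sigma(\sigma,J)).
\end{align*}
\end{prop}

\begin{proof}
For the homology, use the multidegree $a\in\{0,1,2\}^m$ as before. Put $\sigma:=\{i\mid a_i=2\}$ and $J:=\{i\mid a_i=1\}$. The basis elements of multidegree $a$ are the pairs $(\sigma\cup\tau,\,\sigma\cup(J\setminus\tau))$ with $\tau\in\Sigma(\sigma,J)$, and the differential adds a vertex to~$\tau$.

For the K-theory, Proposition~\ref{prop:inv} and the corner embeddings let us replace $\pi_0$ by the induced map $M_2(B_0)\to M_2(Q_0)$. Since $\pi_0(u_1)=0$, Lemma~\ref{lem:Kgraph} allows us to apply Theorem~\ref{thm:collar} to the endomorphism $\pi'(z,f):=(z,0)$ of $\C\oplus C_0(\R)$. We have
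\[
\Cyl(\pi')=C([0,1])\oplus C_0(\R)\oplus C_0((0,1]\times\R).
\]
By Proposition~\ref{prop:inv}, we may evaluate the first summand at~$1$. Thus a chain of K-equivalences, each induced by a morphism of extensions, joins $C^*(\Lambda_\Sigma)$ to $C_0((X,X_0)^\Sigma)$, where
\[
X:=\mathrm{pt}\sqcup\R\sqcup\big((0,1]\times\R\big),\qquad X_0:=\mathrm{pt}\sqcup\big(\{1\}\times\R\big).
\]
Record the set $\sigma$ of coordinates lying in the second summand of $X$, and the set $J$ of those lying in the third. This gives
\begin{equation}\label{eq:split}
(X,X_0)^\Sigma=\coprod_{(\sigma,J)}\R^{\sigma\cup J}\times U_{\Sigma(\sigma,J)},
\end{equation}
and \eqref{eq:cone} completes the proof.
\end{proof}

\subsection{Dependence on the factorization rules}
Let $\Sigma$ be the triangulation of $\R P^2$ with six vertices. Choose a $\{\pm1\}$-valued simplicial cocycle $(g_{ij})$ representing the non-zero class in $H^1(\Sigma;\Z/2)$. Put $g_{ii}:=1$, and $g_{ij}:=1$ if $\{i,j\}\notin\Sigma$. Let $\Gamma$ be the full subgraph of $\Lambda_\Sigma$ on the non-empty faces, and choose an element $\ell(v)$ in each such face~$v$. The range of a path is a subset of its source, so the cocycle identity shows that
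\[
\chi(\lambda):=g_{\ell(r(\lambda))\,\ell(s(\lambda))}
\]
is a functor $\Gamma\to\{\pm1\}$. Let $\alpha$ be the automorphism of $C^*(\Gamma)$ given by $s_\lambda\mapsto\chi(\lambda)s_\lambda$.

\begin{lemma}\label{lem:twist}
The cokernel of $1+\alpha_*$ on $K_*(C^*(\Gamma))$ contains an element of order four.
\end{lemma}

\begin{proof}
\emph{Step 1.} Consider any C*-algebra $A$ that is a sum of ideals $A_1,\dots,A_6$ with $\bigcap_{i\in\tau}A_i=0$ for all $\tau\notin\Sigma$. On $\bigoplus_iA_i$, define
\[
\langle(a_i),(b_j)\rangle:=\sum_{i,j}g_{ij}\,a_i^*b_j .
\]
For an irreducible representation of $A$, the indices $i$ such that it does not vanish on $A_i$ form a face. On a face, $g_{ij}=\epsilon_i\epsilon_j$ for some signs~$\epsilon_i$. So the form is positive, and the Hausdorff completion is an $A$-correspondence~$A^g$. In $A^g$, an element of $A_i\cap A_j$ placed in slot $j$ equals $g_{ij}$ times the same element placed in slot~$i$. It follows that $bc^*$, with $b,c\in A_i$, acts as a rank-one operator. Hence $A^g$ induces an endomorphism $g_*$ of $K_*(A)$.

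If $\varphi\colon A\to A'$ maps each $A_i$ into $A'_i$, then $(a_i)\otimes b\mapsto(\varphi(a_i)b)$ identifies $A^g\otimes_\varphi A'$ with the closed span of $\varphi(A)(A')^g$. Therefore $\varphi_*g_*=g_*\varphi_*$.

\emph{Step 2.} Take $A:=C^*(\Gamma)$, and let $A_i$ be the closed span of the $s_\lambda s_\mu^*$ with $i\in s(\lambda)=s(\mu)$. Define self-adjoint unitaries $z_i:=\sum_vg_{i\,\ell(v)}\,p_v$. The cocycle identity on the face $s(\lambda)$ shows that $\alpha=\operatorname{Ad}z_i$ on $A_i$, and that $z_iz_j$ acts on $A_i\cap A_j$ as the scalar~$g_{ij}$. So $(a_i)\mapsto\sum_iz_ia_i$ is an isomorphism from $A^g$ onto $A$ with the left action twisted by~$\alpha$. Thus $g_*=\alpha_*$.

\emph{Step 3.} For any $\pi$, the kernel $P^\circ_\Sigma(\pi)$ of $P_\Sigma(\pi)\to P_{\{\emptyset\}}(\pi)$ is an algebra as in Step~1, with $A_i$ the image of~$I^{\{i\}}$. The chain of maps in the proof of Proposition~\ref{prop:finite} respects these ideals, and restricts to K-equivalences between these kernels. By \ref{F3}, $C^*(\Gamma)$ is a full corner of $P^\circ_\Sigma(\pi_0)$, and its inclusion respects the ideals too. So we may compute $g_*$ on $C_0((X,X_0)^\Sigma\setminus X_0^6)$. There, it is multiplication by the flat line bundle with transition functions~$g_{ij}$.

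The summand of \eqref{eq:split} with $(\sigma,J)=(\emptyset,[6])$ contributes $\R^6$ times the cone without its apex, that is, $\R^7\times\R P^2$. On this summand, the line bundle is the complexification $L$ of the tautological real line bundle. Now $K^0(\R P^2)=\Z\oplus\Z/2$, where $\xi:=[L]-1$ generates the torsion and $\xi^2=0$. The cokernel of multiplication by $1+[L]=2+\xi$ is therefore $\Z/4$. It is a direct summand of $\coker(1+\alpha_*)$.
\end{proof}

\begin{thm}\label{thm:fact}
There are two finite $7$-graphs with the same skeleton whose C*-algebras have non-isomorphic K-groups.
\end{thm}

\begin{proof}
Let $-1$ act on words in the alphabet $\{0,+,-\}$ by interchanging the letters $+$ and~$-$. Let $\Lambda_\chi$ be the set of pairs $(\lambda,\omega)$ of a path in $\Gamma$ and a word, with composition
\[
(\lambda,\omega)(\mu,\omega'):=\big(\lambda\mu,\;(\chi(\mu)\cdot\omega)\,\omega'\big).
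\]
With the length of $\omega$ as the seventh degree, $\Lambda_\chi$ is a finite $7$-graph. Define $\Lambda_1$ in the same way using the trivial functor. Both skeleta are obtained from that of $\Gamma$ by adding three loops of the seventh colour at each vertex.

In $C^*(\Lambda_\chi)$, the isometries $t_x:=\sum_vs_{(v,x)}$, for $x\in\{0,+,-\}$, satisfy $t_xs_\mu=s_\mu t_{\chi(\mu)\cdot x}$. So $t_0$ and $t_++t_-$ commute with $C^*(\Gamma)$, while $t_+-t_-$ intertwines~$\alpha$. In \ref{F4}, we thus have $[\mathcal X]=2+\alpha_*$. By Lemma~\ref{lem:twist}, $K_*(C^*(\Lambda_\chi))$ contains an element of order four.

On the other hand, $C^*(\Lambda_1)\cong C^*(\Gamma)\otimes\mathcal O_3$. The algebra $C^*(\Gamma)$ is in the bootstrap class and has finitely generated K-theory. So it is KK-equivalent to a direct sum of algebras whose total K-theory is cyclic. For each of them, the K\"unneth sequence of the tensor product with $\mathcal O_3$ has at most one non-zero outer term in each degree, and this term is annihilated by~$2$. Hence $K_*(C^*(\Lambda_1))$ has no element of order four.
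\end{proof}

\subsection{A counterexample to the HK conjecture}
Fix a prime $p$, and let $R$ be the graph with one vertex and $p+1$ loops, so that $C^*(R)=\mathcal O_{p+1}$. For a finitely generated graded abelian group $A_*$, put
\[
\nu(A_*):=|A_*/pA_*|\cdot|\{a\in A_*\mid pa=0\}| .
\]
For a finite higher-rank graph $\Gamma$, the complex $D_*(\Gamma\times R)$ is the mapping cone of multiplication by $-p$ on $D_*(\Gamma)$. Together with \ref{F4}, this gives
\begin{equation}\label{eq:modp}
H_*(\Gamma\times R)\cong H_*\big(D_*(\Gamma)\otimes\Z/p\big),\qquad |K_*(C^*(\Gamma\times R))|=\nu\big(K_*(C^*(\Gamma))\big).
\end{equation}
The first group has order $\nu(H_*(\Gamma))$, and $K_*(C^*(\Gamma\times R))$ is annihilated by~$p^2$.

From now on, $\Sigma$ is a triangulation, with vertex set $[m]$, of the lens space $S^{2p+1}/(\Z/p)$.

\begin{lemma}\label{lem:strict}
We have $|K_*(C^*(\Lambda_\Sigma\times R))|<|H_*(\Lambda_\Sigma\times R)|$.
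\end{lemma}

\begin{proof}
For any finite complex $Y$, the Atiyah--Hirzebruch spectral sequence with coefficients in $\Z/p$ shows that $\nu(\wK^*(Y))\leq\nu(\wH^*(Y))$. By \eqref{eq:modp} and Proposition~\ref{prop:finite}, it suffices to prove strict inequality for $Y=\Sigma(\emptyset,[m])=\Sigma$.

The Gysin sequence of the circle bundle $\Sigma\to\C P^p$ gives
\[
K^0(\Sigma)\cong\Z[x]/\big(x^{p+1},\,(1+x)^p-1\big),\qquad K^1(\Sigma)\cong\Z .
\]
So $\wK^0(\Sigma)$ is finite and $K^0(\Sigma)/p\cong(\Z/p)[x]/(x^p)$. Therefore $\nu(\wK^*(\Sigma))=p^{2(p-1)+1}$. On the other hand, $\nu(\wH^*(\Sigma))=|\wH^*(\Sigma;\Z/p)|=p^{2p+1}$.
\end{proof}

We now make the graph strongly connected. Put $N:=p^2$. Let $F$ be obtained from $E_0$ by adding $N$ parallel \emph{reverse edges} with range $1$ and source~$0$. The vertices of $\Pi:=F^m\times R$ are the subsets of~$[m]$. Put $w(v):=0$ if $v\in\Sigma$ and $w(v):=1$ otherwise, and define
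\[
c(\lambda):=w(s(\lambda))-w(r(\lambda))+\#\{\text{reverse edges in }\lambda\},\qquad\lambda\in\Pi .
\]
This function is additive under composition. It is non-negative on edges because $w$ is monotone and takes values in $\{0,1\}$. So $c$ is a functor $\Pi\to\N$. Let
\[
\Lambda:=\big\{(\lambda,\omega)\;\big|\;\lambda\in\Pi,\ \omega\in\{1,\dots,N\}^{c(\lambda)}\big\},\qquad(\lambda,\omega)(\mu,\omega'):=(\lambda\mu,\omega\omega'),
\]
and give $(\lambda,\omega)$ the degree of~$\lambda$. A factorization of $\lambda$ determines where to cut the word $\omega$, so $\Lambda$ is a finite $(m+1)$-graph. Since $c$ ignores the last coordinate, $\Lambda=\Lambda'\times R$ for an $m$-graph~$\Lambda'$.

\begin{thm}\label{thm:HK}
The finite higher-rank graph $\Lambda$ is strongly connected and aperiodic. Its groupoid is minimal and essentially principal, its unit space is a Cantor set, and $C^*(\Lambda)$ is simple and purely infinite. Its K-theory and homology are finite $p$-groups, and
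\[
|K_*(C^*(\Lambda))|<|H_*(\mathcal G_\Lambda)| .
\]
In particular, $\mathcal G_\Lambda$ does not satisfy~\eqref{eq:HK}.
\end{thm}

\begin{proof}
\emph{Simplicity.} The graphs $F$ and $R$ are strongly connected and have an aperiodic infinite path at each vertex. So the same holds for~$\Pi$. Every finite or infinite path in $\Pi$ lifts to $\Lambda$ by using the constant words $11\cdots1$, and a lift of an aperiodic path is aperiodic. By \cite[Section~4]{KP}, $\mathcal G_\Lambda$ is minimal and essentially principal, and $C^*(\Lambda)$ is simple. Because of the factor $R$, the compact unit space has no isolated points, and $C^*(\Lambda)\cong C^*(\Lambda')\otimes\mathcal O_{p+1}$ is purely infinite. The groups are finite $p$-groups by~\eqref{eq:modp}.

\emph{Homology.} Let $\Delta$ be the full subgraph of $E_0^m$ on the non-faces of~$\Sigma$. In $\Lambda'$, reverse edges and edges along which $w$ changes occur with multiplicities divisible by~$N$. All other edges occur once. Modulo $p$, the adjacency operators of $\Lambda'$ are therefore those of the disjoint union of $\Lambda_\Sigma$ and~$\Delta$. By \eqref{eq:modp},
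\begin{equation}\label{eq:Hcount}
|H_*(\Lambda)|=|H_*(\Lambda_\Sigma\times R)|\cdot|H_*(\Delta\times R)| .
\end{equation}

\emph{K-theory.} For $S\subseteq[m]$, let $\Lambda(S)\subseteq\Lambda$ consist of the paths with no reverse edges of colours outside~$S$. It is an $(m+1)$-graph with a loop of every colour at every vertex, and $\Lambda([m])=\Lambda$. We claim that $|K_*(C^*(\Lambda(S)))|$ does not depend on~$S$.

Let $i\notin S$. Omitting the colour $i$ from $\Lambda(S)$ or from $\Lambda(S\cup\{i\})$ gives the same $m$-graph~$\Theta$. It has $R$ as a factor, so $K_*(C^*(\Theta))$ is finite and annihilated by~$N$. Each edge of colour $i$ lies over an edge $f$ of the $i$-th copy of $F$, and the factorization rules with the other colours do not change~$f$. So the correspondence in \ref{F4} is a direct sum of correspondences~$\mathcal X_f$. For $\Lambda(S)$, the sum runs over the three edges of~$E_0$. For $\Lambda(S\cup\{i\})$, it also includes the $N$ reverse edges. Their summands are mutually isomorphic, since permuting these edges is an automorphism that fixes $\Theta$ pointwise. The extra summands thus contribute $N$ times an endomorphism of $K_*(C^*(\Theta))$, which is zero. Hence $1-[\mathcal X]$ is the same map for both graphs, and \ref{F4} proves the claim.

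In $\Lambda(\emptyset)$, the non-faces form a hereditary set. The full subgraph on this set is $\Delta\times R$, and the full subgraph on its complement is $\Lambda_\Sigma\times R$. The six-term exact sequence of the extension in \ref{F3} gives
\begin{align*}
|K_*(C^*(\Lambda))|&=|K_*(C^*(\Lambda(\emptyset)))|\\
&\leq|K_*(C^*(\Lambda_\Sigma\times R))|\cdot|K_*(C^*(\Delta\times R))|\\
&<|H_*(\Lambda_\Sigma\times R)|\cdot|H_*(\Delta\times R)| ,
\end{align*}
where the last step uses Lemma~\ref{lem:strict} and~\ref{F2}. By \eqref{eq:Hcount} and \ref{F1}, the right-hand side equals $|H_*(\mathcal G_\Lambda)|$.
\end{proof}

\end{document}
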